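\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
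\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bn}{\mathbf n}

\title{Trigonometric integrable tops as covers of the\\ spin Ruijsenaars--Schneider model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify, classify and solve the ${\rm GL}_N$ integrable tops constructed from trigonometric solutions of the associative Yang--Baxter equation. For every associative Belavin--Drinfeld structure, a Poisson gauge transformation takes the relativistic top to a finite cover of the spin Ruijsenaars--Schneider model. The non-relativistic top goes in the same way to a cover of the spin Sutherland model. This holds for every rank of the matrix of dynamical variables. The cover depends only on a partition of $N$, and this partition is a complete birational invariant of the top with a marked Casimir function. All the tops are superintegrable, and their equations of motion are solved by a finite linear system. For an arbitrary simple Lie algebra we determine which untwisted Belavin--Drinfeld tops are gauge equivalent to the spin Sutherland model. For ${\rm sl}_N$ these are exactly the tops coming from the associative Yang--Baxter equation.
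\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the family of Euler--Arnold tops
\begin{equation}\label{top}
\dot S=[S,J(S)]\,,\qquad S\in\Mat\,,\quad N\ge2\,,
\end{equation}
in which the linear map $J$ is produced by a trigonometric solution of the associative Yang--Baxter equation (AYBE)
\begin{equation}\label{aybe}
R^\hbar_{12}(z_{12})R^{\eta}_{23}(z_{23})=R^{\eta}_{13}(z_{13})R_{12}^{\hbar-\eta}(z_{12})+R^{\eta-\hbar}_{23}(z_{23})R^\hbar_{13}(z_{13})\,,\qquad z_{ab}=z_a-z_b\,.
\end{equation}
Write $R^\eta_{12}(z)=\eta^{-1}+r_{12}(z)+\eta\, m_{12}(z)+\dots$. Each solution gives two models \cite{LOZ14,LOZ16,KrZ}, the first of which goes back to Sklyanin \cite{Skl}. We label them (rel) and (nr) and use the convention $\dot f=\{H,f\}$.

\noindent$\bullet$ \underline{Relativistic top (rel)}:
\begin{equation}\label{rel}
L=\tr_2\big(R^\eta_{12}(z)S_2\big)\,,\qquad \{L_1(z),L_2(z')\}=[L_1(z)L_2(z'),r_{12}(z-z')]\,,\qquad H=\tr S\,.
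\end{equation}
\noindent$\bullet$ \underline{Non-relativistic top (nr)}:
\begin{equation}\label{nr}
L=\ell(S):=\tr_2\big(r_{12}(z)S_2\big)\,,\qquad \{L_1(z),L_2(z')\}=[L_1(z)+L_2(z'),r_{12}(z-z')]\,,
\end{equation}
with $H=\frac12\tr(SJ(S))$ and $J(S)=\tr_2(m_{12}(0)S_2)$. The equations of motion are $\dot L=[L,M]$, where $M=-\ell(S)$ for (rel) and $M=\tr_2(m_{12}(z)S_2)$ for (nr).

Schedler and Polishchuk \cite{Sch,Pol} classified the trigonometric solutions of (\ref{aybe}) by associative Belavin--Drinfeld structures. The number of these structures grows factorially with $N$. Krasnov and Zotov \cite{KrZ} wrote down the tops for all of them. For one structure, the non-standard $R$-matrix of \cite{AHZ}, and for $S$ of rank one, they showed that the top is gauge equivalent to the Ruijsenaars--Schneider or the Calogero--Moser--Sutherland model (see also \cite{Sm}). Levin, Olshanetsky and Zotov \cite{LOZ14} suggested that a relativistic top with generic $S$ should be a form of the spin Ruijsenaars--Schneider model of Krichever and Zabrodin \cite{KZ}. The suggestion rests on the analogy with their symplectic Hecke correspondence \cite{LOZ03} for elliptic non-relativistic models.

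We determine what the trigonometric tops are for all structures and all ranks of $S$. A structure defines a partition $\bn=(n_1,\dots,n_s)$ of $N$. We also \emph{mark} one Casimir function, namely a zero of $\det L(z)$ or an eigenvalue of $S$. In rank one there is a canonical mark, so no choice is involved. For generic $\eta$ the results are as follows.

\begin{enumerate}
\item The marked top is birationally Poisson isomorphic, by a gauge transformation, to a cover of degree $N!/(n_1!\cdots n_s!)$ of the marked spin Ruijsenaars--Schneider or spin Sutherland model (Theorem \ref{main}). In rank one, every trigonometric top is a cover of the spinless model.
\item Two marked tops are birationally equivalent if and only if their partitions coincide (Theorem \ref{class}). All the tops are superintegrable (Corollary \ref{super}).
\item For all initial data the solution of (\ref{top}) is an explicit rational function of one matrix exponential (Theorem \ref{sol}).
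\item Among the tops of untwisted Belavin--Drinfeld $r$-matrices of ${\rm sl}_N$, gauge equivalence with the spin Sutherland model characterizes those coming from (\ref{aybe}). This is the case $\fg={\rm sl}_N$ of a criterion for all simple Lie algebras (Theorem \ref{lie}).
\end{enumerate}

Several ingredients come from earlier work. The description of the Lax matrix by boundary conditions in Section \ref{sect2} is a form of Polishchuk's construction \cite{Pol2} of the $R$-matrices from orders on a nodal curve. The residue formula in Section \ref{sect3} is a \v Cech version of the description of Sklyanin brackets by Hurtubise and Markman \cite{HM}. Theorem \ref{sol} is a finite-dimensional instance of the factorization method \cite{RSTS}. The many-body models were related to nodal curves in \cite{Nek,Pen} and to the punctured torus in \cite{FR}, and their superintegrability is due to Reshetikhin \cite{Resh}. The new step is to change the boundary conditions by means of the spectral projectors of the Lax matrix itself, and to prove that this change is Poisson. The resulting gauge transformation depends on the momenta in general. We consider classical trigonometric models only.

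The paper is organized as follows. Section \ref{sect2} describes the Lax matrices. In Section \ref{sect3} we solve the equations of motion and rewrite the Poisson brackets. Section \ref{sect4} contains the main theorem and Section \ref{sect5} the classification. Other Lie algebras are treated in Section \ref{sect6}.

\section{Trigonometric $R$-matrices and boundary conditions}\label{sect2}

\subsection{Associative Belavin--Drinfeld structures}

Indices are taken modulo $N$. An associative Belavin--Drinfeld structure consists of an $N$-cycle $C$ and two proper subsets $\Gamma_1,\Gamma_2$ of the set of arrows $(a,a+1)$ such that $(C\times C)\Gamma_1=\Gamma_2$. Shift the labels so that $(N,1)\notin\Gamma_1$. The connected components of $\Gamma_1$, isolated vertices included, are then intervals $I_1,\dots,I_s$ of $\{1,\dots,N\}$. We call them \emph{blocks} and put $n_i=|I_i|$. The cycle $C$ maps each block onto a component of $\Gamma_2$ by a translation.

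A \emph{root} is a pair $\beta=(a,m)$ with $0<m<N$. It lies in $P_1$ (in $P_2$) if all arrows of the path $a,a+1,\dots,a+m$ lie in $\Gamma_1$ (in $\Gamma_2$). The map $\tau(a,m)=(C(a),m)$ is a bijection $P_1\to P_2$. Since $C$ is transitive and $\Gamma_1$ is proper, only finitely many powers $\tau^n$, $n\in\mathbb Z$, are defined on a given root. Put $x=e^z$, $w=x^N$, $q=e^\eta$, assume $q^N\ne1$, and let
\[
\e_\beta=x^mE_{a,a+m}\,,\quad \e_{-\beta}=x^{-m}E_{a+m,a}\,,\qquad S_\beta=S_{a,a+m}\,,\quad S_{-\beta}=S_{a+m,a}\,.
\]
The $R$-matrix of \cite[Theorem 0.1]{Pol}, normalized as in \cite{KrZ}, is equivalent to the following formula for the Lax matrix (\ref{rel}):
\begin{equation}\label{lax}
\begin{split}
\frac{L}{N}={}&\sum_a\Big(\frac{w\,S_{aa}}{w-1}+\sum_{n=0}^{N-1}\frac{q^n\,S_{C^{-n}a,C^{-n}a}}{q^N-1}\Big)E_{aa}+\frac1{w-1}\sum_\beta S_\beta\,\e_\beta\\
&+\sum_{\beta,\ n\ge1}\big(q^{-n}S_{-\tau^n\beta}\,\e_{-\beta}-q^nS_\beta\,\e_{\tau^n\beta}\big)\,.
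\end{split}
\end{equation}
Sums involving $\tau^n$ run over the terms that are defined. We have $\Res_{z=0}L=S$. By \cite{Pol}, all non-degenerate skew-symmetric trigonometric solutions of (\ref{aybe}) reduce to these by elementary transformations.

From now on all Lax matrices are conjugated by $\diag(x,x^2,\dots,x^N)$. This does not change the residue. It turns $\e_{\pm\beta}$ into monomials in $w$, and $L$ into a rational function of $w$.

\subsection{Boundary values}

Let $v_1,\dots,v_N$ be the standard basis of $\mC^N$, and put $v_{a-N}=wv_a$. Choose $0\le k<N$ with $(-k,1-k)\notin\Gamma_2$. For $1\le a\le N$ let $a'$ be the representative of $C(a)$ in $\{1-k,\dots,N-k\}$, and let $h$ be the matrix with columns $v_{1'},\dots,v_{N'}$. Then
\[
\det h=\pm w^k\,,\qquad hE_{aa}h^{-1}=E_{C(a)C(a)}\,,\qquad h\,\e_{\pm\beta}\,h^{-1}=\e_{\pm\tau\beta}\quad(\beta\in P_1)\,.
\]
Let $\cE$ be the vector bundle on the $w$-line $\mP^1$ with frame $1$ over $\mC$ and frame $h$ near $\infty$. It has degree $k$, and its global sections are spanned by $v_{1-k},\dots,v_N$. For a local endomorphism $X$ of $\cE$ put $X|_0=X(0)$ and $X|_\infty=(h^{-1}Xh)(\infty)$.

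Let $\fm$ be the algebra of block diagonal matrices, and $1_i\in\fm$ the projector onto the block $I_i$. Let $\fp_0$ be spanned by $\fm$ and the $E_{ab}$ with $a<b$. Let $\fp_\infty$ be spanned by $\fm$ and the $E_{ab}$ with $a'>b'$. Both algebras are block triangular, for two orderings of the blocks. For $p=0,\infty$ let $O_p$ be the algebra of formal endomorphisms $X$ of $\cE$ at $p$ with $X|_p\in\fp_p$. Taking the block diagonal part of $X|_p$ gives a homomorphism
\[
O_p\to\fm\,,\qquad X\mapsto[X]_p\,.
\]
Explicitly, $O_0$ consists of the series in $w^jE_{aa}$, $w^j\e_\beta$ ($j\ge0$) and $\e_{-\beta}$ ($\beta\in P_1$). The algebra $O_\infty$ consists of the series in $w^{-j}E_{aa}$, $w^{-j}\e_{-\beta}$ ($j\ge0$) and $\e_\beta$ ($\beta\in P_2$). Every monomial $w^jE_{ab}$ lies in at least one of them. The Laurent polynomials lying in both form an algebra $\fb$ with basis
\[
E_{aa}\,,\qquad \e_\beta\ \ (\beta\in P_2)\,,\qquad \e_{-\beta}\ \ (\beta\in P_1)\,.
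\]
In particular $\dim\fb=\dim\fm$.

\begin{lemma}\label{rigid}
Let $X\in\fb$ and $[X]_\infty=\kappa[X]_0$ with $\kappa\ne0$. If $\kappa^N\ne1$ then $X=0$. If $\kappa=1$ then $X$ is scalar. The map $X\mapsto[X]_\infty-[X]_0$ sends $\fb$ onto the traceless part of $\fm$.
\end{lemma}
\pf Let $X_{\pm\beta}$ be the coefficient of $\e_{\pm\beta}$. The equation says that $X_{C(a)C(a)}=\kappa X_{aa}$ and $X_{\pm\tau\beta}=\kappa X_{\pm\beta}$ for $\beta\in P_1$. A maximal chain $\beta,\tau\beta,\dots,\tau^n\beta$ starts outside $P_2$ and ends outside $P_1$. So $X_\beta=0$ and $X_{-\tau^n\beta}=0$, and all coefficients along the chain vanish. The claims about the diagonal follow from the transitivity of $C$. Finally, $\tr[X]_\infty=\tr[X]_0$ on $\fb$, so the last claim follows by counting dimensions. \epf

\begin{predl}\label{bc}
The Lax matrices of the top are exactly the rational matrices $L(w)$ which lie in $O_0$ and $O_\infty$, have no poles in $\mC^*$ other than a simple pole at $w=1$, and satisfy
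\begin{equation}\label{glue}
\begin{array}{lll}
{\rm(rel)}&[L]_0=A\,,&[L]_\infty=qA\,,\\[3pt]
{\rm(nr)}&[L]_0=A-\nu/2\,,\quad&[L]_\infty=A+\nu/2\,,\qquad \tr A=0\,,
\end{array}
\end{equation}
for some $A\in\fm$ and $\nu\in\mC$. In the second case $\nu=\tr S$. The Hamiltonians are
\begin{equation}\label{ham}
{\rm(rel)}\quad H=\frac{q-1}N\tr A\,,\qquad\qquad{\rm(nr)}\quad H=\frac{\tr A^2}{2N}+\frac{\nu^2}{24}\,.
\end{equation}
\end{predl}
\pf The matrix (\ref{lax}) lies in $O_0$. For $\bar\beta=(a+m,N-m)$ we have $S_\beta=S_{-\bar\beta}$ and $\e_\beta/(w-1)=\e_{-\bar\beta}(1+w^{-1}+\dots)$, so it also lies in $O_\infty$. For $\beta\in P_1$ the entries of $A=[L]_0$ are
\begin{equation}\label{entries}
A_\beta=-N\sum_{n\ge0}q^nS_{\tau^{-n}\beta}\,,\qquad A_{-\beta}=N\sum_{n\ge1}q^{-n}S_{-\tau^n\beta}\,.
\end{equation}
The coefficients of $\e_{\tau\beta}$ and $\e_{-\tau\beta}$ in the expansion at $\infty$ are
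\[
-N\sum_{n\ge1}q^nS_{\tau^{1-n}\beta}=qA_\beta\,,\qquad N\sum_{n\ge0}q^{-n}S_{-\tau^{n+1}\beta}=qA_{-\beta}\,.
\]
On the diagonal, $L_{aa}(\infty)=L_{aa}(0)+NS_{aa}=qA_{C^{-1}a,C^{-1}a}$, and $\tr A=N\tr S/(q-1)$. This gives (\ref{glue}) and (\ref{ham}) for (rel).

Now expand the last trace formula and the relation $[L]_\infty=e^\eta[L]_0$ in $\eta$. This gives (\ref{glue}) for (nr), and (\ref{entries}) holds with $q=1$. At the next order we get, for the non-relativistic $M$-matrix,
\begin{equation}\label{M}
M\in\fb\,,\qquad [M]_\infty-[M]_0=A\,,\qquad \tr[M]_0=N\nu/12\,.
\end{equation}
The residue theorem for $\tr(LM)\,dz$ then gives $N\tr(SJ(S))=\tr A^2+N\nu^2/12$.

Conversely, a matrix with the stated properties and zero residue lies in $\fb$ and vanishes by Lemma \ref{rigid}. \epf

\section{Integrable tops}\label{sect3}

\subsection{Solution of the equations of motion}

Put $\Omega=(q-1)(A-\frac1N\tr A)$ for (rel) and $\Omega=A$ for (nr). This is a traceless block diagonal matrix depending linearly on $S$. For $u\in\fm$ consider the linear map
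\begin{equation}\label{lin}
\fb\to\fm/\mC\,,\qquad X\mapsto[X]_\infty-[X]_0\,u\,.
\end{equation}
Its source has dimension one more than its target. Let $G(u)\in\fb$ be the vector of its signed maximal minors. It lies in the kernel and is polynomial in $u$.

\begin{theorem}\label{sol}
For any initial value $S$ the solution of the equations of motion is
\[
S(t)=G_t\,S\,G_t^{-1}\,,\qquad G_t=G\big(e^{-t\Omega(S)}\big)\big|_{w=1}\,.
\]
In particular, all solutions are meromorphic on the whole complex $t$-plane.
\end{theorem}
\pf Put $b=\ell(S)-L$ for (rel) and $b=-M$ for (nr). Then $\dot L=[b,L]$ and $b\in\fb$. By (\ref{glue})--(\ref{M}), $[b]_\infty-[b]_0=-\Omega$. Solve $\dot g=bg$, $g(0)=1$, in the finite-dimensional algebra $\fb$. Then $L(t)=gLg^{-1}$, so $\Omega(t)=[g]_0\Omega[g]_0^{-1}$. The matrix $u=[g]_0^{-1}[g]_\infty$ therefore satisfies $\dot u=-\Omega u$, and $u=e^{-t\Omega}$. Thus $g$ lies in the kernel of (\ref{lin}). By Lemma \ref{rigid} this map is onto for $u=1$, hence for small $t$. So $g$ is a non-zero multiple of $G(u)$. Take the residue at $w=1$ and continue analytically in $t$. \epf

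\paragraph{Example: the 7-vertex top.} Let $N=2$, $\Gamma_1=\{(1,2)\}$, $k=1$. In the relativistic case, for $\det u=1$,
\[
A=\begin{pmatrix}\frac{2(S_{11}+qS_{22})}{q^2-1}&-2S_{12}\\[4pt] 2q^{-1}S_{12}&\frac{2(S_{22}+qS_{11})}{q^2-1}\end{pmatrix},\qquad
G(u)\big|_{w=1}\propto\begin{pmatrix}1&0\\ u_{12}-u_{21}&u_{11}\end{pmatrix}.
\]

\subsection{A residue formula for the Poisson brackets}\label{resid}

Take the residue at $z=0$ in (\ref{rel}) and (\ref{nr}) and use $r_{12}(-z)=-r_{21}(z)$. For $f=\tr(\phi S)$ with a constant matrix $\phi$ this gives
\begin{equation}\label{br}
{\rm(rel)}\quad\{f,L\}=\ell(S\phi)L-L\,\ell(\phi S)\,,\qquad\qquad{\rm(nr)}\quad\{f,L\}=\ell([S,\phi])\,.
\end{equation}
The trace of $\ell(X)$ depends only on $\tr X$. Hence $\det L(w)$ is a Casimir function for (rel). For (nr) the eigenvalues of $S$ are Casimir functions. We now rewrite (\ref{br}) in a gauge invariant form.

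Fix $\zeta\in\mC^*$, possibly equal to $1$, and put $\Sigma=\{0,\infty,1,\zeta\}$. Let $K$ be the direct sum over $p\in\Sigma$ of the algebras of matrix Laurent series at $p$, with the form
\[
\langle X,Y\rangle=\sum_{p\in\Sigma}\Res_p\tr(XY)\,dz\,,\qquad dz=\frac{dw}{Nw}\,.
\]
The subalgebra $\cA\subset K$ of rational matrices with poles in $\Sigma$ is isotropic. Put $\hat L=L$ for (rel) and $\hat L=1$ for (nr). A \emph{boundary condition} for $L\in\cA$ is a pair of subspaces $\Lambda,\cM\subset K$ such that
\begin{equation}\label{axioms}
\Lambda^\perp\subset\Lambda\,,\qquad[\Lambda,L]\subset\cM\,,\qquad\Lambda^\perp\hat L\subset\cM\,.
\end{equation}
We use the following terms.

\noindent$\bullet$ A \emph{vector} is a pair $(\xi,Z)\in K\times\cA$ with $Z-[\xi,L]\in\cM$. The vectors $(X+\xi_0,[X,L])$ with $X\in\cA$ and $\xi_0\in\Lambda$ are called \emph{trivial}.

\noindent$\bullet$ A \emph{covector} is a pair $c=(F,Y)\in K\times\Lambda^\perp$ with $Q:=Y+[L,F]\in\cA$.

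Put $c(\xi,Z)=\langle F,Z\rangle+\langle Y,\xi\rangle$. This vanishes on trivial vectors, since $\langle Q,X\rangle=0$. The pair $\pi(c)=(-F\hat L,Q\hat L)$ is a vector, since $Q\hat L+[F\hat L,L]=Y\hat L$. Define
\begin{equation}\label{omega}
\omega(c,c')=c'(\pi(c))=\langle F',Q\hat L\rangle-\langle Y',F\hat L\rangle\,.
\end{equation}
This form is skew-symmetric. For (nr), $\omega(c,c)=\langle F,[L,F]\rangle=0$. For (rel), take the scalar square of both sides of $LF-Q=FL-Y$. Since $\langle Q,Q\rangle=\langle Y,Y\rangle=0$, this gives $\langle LF,Q\rangle=\langle FL,Y\rangle$, which is $\omega(c,c)=0$. Notice that the expression (\ref{omega}) does not involve $\Lambda$ or $\cM$.

The boundary condition of the top is the following. The space $\Lambda$ consists of the $X$ which are regular at $1$ and $\zeta$, lie in $O_0$ and $O_\infty$, and have scalar $[X]_\infty-[X]_0$. Then
\[
\Lambda^\perp=\{X\in\Lambda:\ [X]_\infty=[X]_0\,,\ \tr[X]_0=0\}\,.
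\]
The space $\cM$ consists of the $X$ which have at most a simple pole at $1$, are regular at $\zeta$ if $\zeta\neq 1$, lie in $O_0$ and $O_\infty$, and satisfy (\ref{glue}) for some $A$ and $\nu$. The properties (\ref{axioms}) are immediate. By Proposition \ref{bc} the phase space of the top is $\cA\cap\cM$. A covector $c$ at $L$ defines the linear function $f_c=\langle F,\cdot\,\rangle$ on it.

\begin{predl}\label{form}
For any covectors $c,c'$ at $L$ we have $\{f_c,f_{c'}\}(L)=\omega(c,c')$.
\end{predl}
\pf First, $K=\cA+\Lambda$. Indeed, subtracting elements of $\cA$, we remove the poles at $1$ and $\zeta$. Next we remove the monomials at $0$ that are not in $O_0$ (they lie in $O_\infty$), and likewise at $\infty$. Finally we make $[X]_\infty-[X]_0$ scalar by Lemma \ref{rigid}.

So every vector is congruent, modulo trivial ones, to $(0,Z)$ with $Z\in\cA\cap\cM$. If $f_c=0$, then $c$ vanishes on all vectors. By skew-symmetry, $\omega(c,c')$ therefore depends only on $f_c$ and $f_{c'}$.

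For $f=\tr(\phi S)$ take $F=\phi$ at $w=1$ and $F=0$ at the other points, and put $Q=\ell([S,\phi])$. Then $Y=Q-[L,F]$ lies in $\Lambda^\perp$, and $f_c=f$. For (nr) we have $F\in\Lambda$, so $\pi(c)\equiv(0,Q)$. For (rel) we have $FL-\ell(\phi S)\in\Lambda$, so $\pi(c)\equiv(0,QL+[\ell(\phi S),L])$. In both cases $\pi(c)\equiv(0,\{f,L\})$ by (\ref{br}). \epf

\section{Relation to the spin Ruijsenaars--Schneider model}\label{sect4}

In Sections \ref{sect4} and \ref{sect5} we assume $q^{N(N-1)}\ne1$ in the relativistic case.

\subsection{The spin models}

Consider pairs $\sA\in\Mat$, $\sB\in{\rm SL}_N$ modulo simultaneous conjugation. For (nr) we require $\tr\sA=0$ and add a Casimir variable $\nu$. Put
\begin{equation}\label{spin}
\sL=\frac{wL^+-L^-}{w-1}\,,\qquad
\begin{array}{lll}
{\rm(rel)}&L^-=\sA\,,&L^+=q\sB\sA\sB^{-1}\,,\\[3pt]
{\rm(nr)}&L^-=\sA-\nu/2\,,\ &L^+=\sB\sA\sB^{-1}+\nu/2\,.
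\end{array}
\end{equation}
The spin matrix is $\sS=\Res_{z=0}\sL=(L^+-L^-)/N$. For an invariant function $f$ write $df=\tr(f_\sA\,d\sA+f_\sB\,d\sB)$ at fixed $\nu$, with $\tr(\sB f_\sB)=0$. Invariance means $[\sA,f_\sA]+[\sB,f_\sB]=0$. The Poisson brackets are
\begin{equation}\label{gold}
\begin{array}{ll}
{\rm(rel)}&\{f,f'\}=N\tr\big(f_\sA\sA f'_\sB\sB-\sA f'_\sA\sB f_\sB\big)\,,\\[4pt]
{\rm(nr)}&\{f,f'\}=N\tr\big(f_\sA f'_\sB\sB-f'_\sA\sB f_\sB\big)\,.
\end{array}
\end{equation}
The second is the reduced bracket of $T^*{\rm SL}_N$. By invariance, the first equals $\frac N2\tr(f_\sA\sA\,\sB f'_\sB+\sA f_\sA\,f'_\sB\sB)-(f\leftrightarrow f')$. This is the Goldman--Fock--Rosly bracket for the once-punctured torus \cite{Gold,FR}, up to a constant factor. The Hamiltonians are given by (\ref{ham}) with $\sA$ in place of $A$.

In the gauge $\sB=\diag(e^{u_1},\dots,e^{u_N})$, formula (\ref{spin}) for (rel) becomes
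\[
\sL_{ij}=\frac N2\,\sS_{ij}\Big(\coth\frac{Nz}2+\coth\frac{u_i-u_j+\eta}2\Big)\,.
\]
This is the Lax matrix of the trigonometric spin Ruijsenaars--Schneider model \cite{KZ} in the center of mass frame. The rank of $\sS$ is the number of spin components (cf.\ \cite{ChF}). For (nr) the same formula holds with $\eta=0$ and $i\ne j$, and
\[
\tr\sA^2=\sum_i\sA_{ii}^2-\sum_{i\ne j}\frac{N^2\,\sS_{ij}\sS_{ji}}{4\sinh^2\frac{u_i-u_j}2}
\]
is the spin Sutherland Hamiltonian. For $\sS$ of rank one these are the spinless models \cite{FR}.

\paragraph{Marks and covers.} For both the top and the spin model, a \emph{mark} is the following datum.

\noindent(rel) A number $x_0\in\mC^*$ such that $\zeta=x_0^N$ is a simple zero of the determinant of the Lax matrix, with $\zeta\ne1$ and $(q\zeta)^N\ne1$.

\noindent(nr) A simple eigenvalue $\sigma$ of the residue. In this case we put $\zeta=x_0=1$.

Let $\cT$ be the variety of marked points of the top. It is \'etale over $\Mat$, and the mark is a Casimir function on it.

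Let $\widetilde\cX$ be the variety of marked points of the spin model, modulo diagonal conjugation, such that:
\begin{itemize}
\item $\sA=\diag(\alpha_1,\dots,\alpha_N)$ with distinct $\alpha_i$;
\item all entries of $\sB$ are non-zero;
\item all the numbers $c_{ij}=\zeta q\alpha_j-\alpha_i$ (rel), or $c_{ij}=\alpha_j-\alpha_i+\nu-N\sigma$ (nr), are non-zero.
\end{itemize}
The equation for the mark is $\det(\sB_{ij}c_{ij})=0$. The variety $\widetilde\cX$ is smooth of dimension $N^2$, and the symmetric group $\mathfrak S_N$ acts on it freely. Put
\[
\cX_\bn=\widetilde\cX/(\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_s})\,,\qquad\cX=\widetilde\cX/\mathfrak S_N\,.
\]
Thus $\cX$ is an open part of the marked phase space of the spin model. A point of $\cX_\bn$ is a point of $\cX$ together with a splitting of the spectrum of $\sA$ into labelled groups of sizes $n_1,\dots,n_s$. The cover $\cX_\bn\to\cX$ is \'etale of degree $N!/(n_1!\cdots n_s!)$.

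\begin{lemma}\label{irr}
The varieties $\cT$ and $\widetilde\cX$ are irreducible.
\end{lemma}
\pf Both are non-empty by Step 3 below. For (rel) and a fixed $\zeta$ the map $S\mapsto L(\zeta)$ is bijective. Indeed, if $L(\zeta)=0$, then $X=L\cdot(w-1)/(w-\zeta)$ lies in $\fb$ and $[X]_\infty=q\zeta[X]_0$, so $X=0$. For (nr) use $S\mapsto S-\sigma$ instead. In both cases $\cT$ is open in the product of a line and the variety of matrices of corank one.

For $\widetilde\cX$, the matrix $(\sB_{ij}c_{ij})$ has a one-dimensional kernel $\mC y$. Given $\alpha$, $\nu$, the mark and $\mC y$, the $i$-th row of $\sB$ must lie in the hyperplane $\sum_j\sB_{ij}c_{ij}y_j=0$. These hyperplanes form vector bundles over an irreducible base. The condition $\det\sB=1$ is an inhomogeneous linear equation for the first row. So it cuts out an affine bundle over an open subset of the bundle of the other rows. This variety is irreducible, and $\widetilde\cX$ is a quotient of an open subset of it. \epf

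\begin{theorem}\label{main}
For every associative Belavin--Drinfeld structure, in both cases {\rm(rel)} and {\rm(nr)}, there is a dense open subset $U\subset\cT$ and a Poisson open embedding
\[
\Phi:U\to\cX_\bn
\]
which preserves the mark and the Hamiltonian. The Lax matrices are related by
\[
L(w)=g(w)\,\sL(w)\,g(w)^{-1}\,,
\]
where $g$ is a polynomial in $w$ of degree at most one with $\det g={\rm const}\cdot(w-\zeta)^k$. The matrices $S$ and $\sS$ are conjugate, and $U$ contains matrices $S$ of every rank $1,\dots,N$.
\end{theorem}

\subsection{The gauge transformation}\label{constr}

The set $U$ is defined by the open conditions (i)--(iii) below.

\noindent(i) \emph{The matrix $A$ has simple spectrum. For {\rm(rel)}, $0$ is a simple eigenvalue of $L(\zeta)$.}

For $p=0,\infty$ the eigenvalues of $L|_p$ are those of $[L]_p$. The blocks divide them into $s$ disjoint groups. Let $e_1,\dots,e_s$ be the corresponding spectral projectors of $L(w)$ near $p$. They are contour integrals of the resolvent, so $e_i\in O_p$ and $[e_i]_p=1_i$. Near $\zeta$ let $e_*$ be the spectral projector of $L$ for the eigenvalue $0$ (rel), or of $(w-1)L$ for the eigenvalue $N\sigma$ (nr). Put
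\[
\psi_p=\sum_ie_i|_p\,1_i\,,\qquad\vartheta=\psi_\infty\psi_0^{-1}:\ \cE|_0\to\cE|_\infty\,.
\]
The matrix $\psi_p$ is the unique element of $\fp_p$ with block diagonal part $1$ such that $e_i|_p=\psi_p1_i\psi_p^{-1}$ for all $i$. Consequently, if a local endomorphism $X$ of $\cE$ at $p$ commutes with all the $e_i$, then
\begin{equation}\label{key}
X\in O_p\,,\qquad X|_p=\psi_p[X]_p\psi_p^{-1}\,.
\end{equation}

Let $\cE'\subset\cE$ be the sheaf of sections $y$ such that $e_*y$ vanishes to order $k$ at $\zeta$. This Hecke modification has degree $0$. Since $L$ commutes with $e_*$, it acts on $\cE'$ with only a simple pole at $w=1$, and its residue there is conjugate to $S$.

\noindent(ii) \emph{The bundle $\cE'$ is trivial.}

Let the columns of $g$ be a basis of global sections of $\cE'$. Then $g$ has the degree and determinant stated in the theorem. Put $g|_0=g(0)$ and $g|_\infty=(h^{-1}g)(\infty)$. The matrix $g|_\infty^{-1}\vartheta\,g|_0$ has determinant $\pm\zeta^k$, with a sign depending only on $h$ and $k$. Fix a constant $c_0$ whose $N$-th power is this sign, and define
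\begin{equation}\label{Phi}
\sA=g|_0^{-1}\,\psi_0A\psi_0^{-1}\,g|_0\,,\qquad\sB=c_0x_0^{-k}\,g|_\infty^{-1}\,\vartheta\,g|_0\in{\rm SL}_N\,.
\end{equation}
The matrix $g^{-1}Lg$ is regular on $\mP^1$ except for a simple pole at $w=1$. By (\ref{glue}) and (\ref{key}) its values at $0$ and $\infty$ are the matrices $L^\mp$ of (\ref{spin}). Hence $g^{-1}Lg=\sL$. A change of the basis of sections conjugates the pair (\ref{Phi}). The spectrum of $\sA$ is split by the blocks of $A$.

\noindent(iii) \emph{The pair {\rm(\ref{Phi})}, with this splitting and the same mark, lies in $\cX_\bn$.}

This defines $\Phi$. It is a morphism, since it uses finitely many Taylor coefficients of the projectors, and these are regular functions on the set (i).

\subsection{Proof of the main theorem}

The spin model has the following boundary condition. The space $\Lambda'$ consists of the $X\in K$ which are regular at all points of $\Sigma$ and have scalar $X(\infty)-\sB X(0)\sB^{-1}$. In $\cM'$ a simple pole at $1$ is allowed, and the pair $X(0)$, $\sB^{-1}X(\infty)\sB$ must be related as the two boundary values in (\ref{glue}), with $A$ not necessarily block diagonal. Again (\ref{axioms}) holds.

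A tangent vector $(\dot\sA,\dot\sB)$ with $\dot\nu=0$ gives the vector $((\dot\sB\sB^{-1})_\infty,\dot\sL)$. Here the subscript denotes a constant placed at one point of $\Sigma$, with zeros at the other points. To an invariant function $f$ we assign
\[
c_f=(F,Y)\,,\qquad F=(Nf_\sA)_0\,,\qquad Y=-N\sB f_\sB-[\sL,F]\,.
\]
By invariance $Y(0)=-Nf_\sB\sB$, while $Y(\infty)=-N\sB f_\sB$. So $Y\in\Lambda'^\perp$, and $c_f$ is a covector with $Q=-N\sB f_\sB$. Substitution in (\ref{omega}) gives
\begin{equation}\label{cf}
c_f\big((\dot\sB\sB^{-1})_\infty,\dot\sL\big)=df(\dot\sA,\dot\sB)\,,\qquad\omega(c_f,c_{f'})=\{f,f'\}\,.
\end{equation}

Fix a point of $U$ and choose $g$ holomorphically near it. Conjugation by the value of $g$ at this point preserves $\cA$ and the form on $K$. We use it to identify $L$ with $\sL$, so that $g=1$ at this point. Call a curve through the point \emph{admissible} if $\zeta$ (rel) or $\nu$ (nr) is constant along it. This function is a Casimir function of the top, and its differential does not vanish (see the proof of Lemma \ref{irr}).

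\begin{lemma}\label{crit}
The map $\Phi$ is Poisson at the chosen point if the following conditions hold.

\noindent{\rm(a)} Every $Y\in\Lambda'^\perp$ can be written as $Y^d+[L,\mu]$ with $Y^d\in\Lambda^\perp\cap\Lambda'^\perp$ and $\mu\in\cM'^\perp$.

\noindent{\rm(b)} For every admissible curve there is $\xi\in\Lambda$ with $\xi-\dot g-(\dot\sB\sB^{-1})_\infty\in\Lambda'$.
\end{lemma}
\pf Replace $c_f=(F,Y)$ by $c=(F+\mu,Y^d)$, which has the same $Q$. The difference $(\mu,-[L,\mu])$ takes the value $\langle\mu,Z-[\xi,L]\rangle=0$ on every vector $(\xi,Z)$ of the spin model. So (\ref{cf}) remains true for the new covectors; for the second formula use skew-symmetry. But $c$ is now also a covector of the top.

Along an admissible curve $\dot L=\dot\sL+[\dot g,L]$. By (b), the pair $(\xi,\dot L)$ differs from $((\dot\sB\sB^{-1})_\infty,\dot\sL)$ by a trivial vector of the spin model. Since $\langle Y^d,\xi\rangle=0$, we get
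\[
df(\dot\sA,\dot\sB)=c(\xi,\dot L)=f_c(\dot L)\,.
\]
Thus $d(f\circ\Phi)-f_c$ is a multiple of the differential of a Casimir function. By Proposition \ref{form}, $\{f\circ\Phi,f'\circ\Phi\}=\omega(c,c')=\{f,f'\}\circ\Phi$. \epf

\paragraph{Step 1: $\Phi$ is Poisson.} At each point of $\Sigma$ we have a system of projectors commuting with $L$. It is $e_1,\dots,e_s$ at $0$ and $\infty$, and $e_*,1-e_*$ at $\zeta$. For (rel) we take the single projector $1$ at $w=1$.

To check (a), put $Y^d=\sum_eeYe$ at each point. The matrix $\sB$ intertwines the projectors at $0$ and $\infty$, so $Y^d\in\Lambda'^\perp$. By (\ref{key}), $Y^d$ lies in $O_0$ and $O_\infty$, with equal traceless boundary values. At $\zeta$ it commutes with $e_*$ and preserves $\cE'$, so it preserves $\cE$. Hence $Y^d\in\Lambda^\perp$.

Different projectors at one point correspond to disjoint parts of the spectrum. So the equation $[L,\mu]=Y-Y^d$ has a unique solution with $\sum_e e\mu e=0$, and this solution is a regular endomorphism of $\cE'$. It vanishes at $w=1$. For (rel) this is because $Y=Y^d$ there, and for (nr) because $L$ has a pole there. Comparing the equations at $0$ and $\infty$ and using uniqueness, we find
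\[
{\rm(rel)}\quad\mu(\infty)=q^{-1}\sB\mu(0)\sB^{-1}\,,\qquad\quad{\rm(nr)}\quad\mu(\infty)=\sB\mu(0)\sB^{-1}\,,\quad\tr\mu(0)=0\,.
\]
Therefore $\mu\in\cM'^\perp$.

To check (b), let $t$ be the parameter of an admissible curve, and write $e^t$, $\psi_p^t$, and so on for the objects at time $t$. Put $\gamma^t=\sum_ee^te^0$ at each point of $\Sigma$. Then $\gamma^0=1$ and $\gamma^te^0=e^t\gamma^t$. At $p=0,\infty$ we have $\gamma^t\in O_p$ and $[\gamma^t]_p=1$, so $\xi=\dot\gamma$ lies in $\Lambda$. The uniqueness of $\psi_p$ gives $\psi_p^t=\gamma^t|_p\,\psi_p^0$. Also, $\gamma^t$ maps the local sections of $\cE'$ at time $0$ onto those at time $t$. Hence $\rho=(g^t)^{-1}\gamma^tg^0$ is regular at all points of $\Sigma$, and (\ref{Phi}) gives
\[
\sB^t=\rho(\infty)\,\sB^0\rho(0)^{-1}\,.
\]
The derivative of this equality says that $\dot\rho-(\dot\sB\sB^{-1})_\infty\in\Lambda'$. Under our identification $\dot\rho=\xi-\dot g$. This is (b).

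\paragraph{Step 2: $\Phi$ is injective.} Let two points of $U$ have the same image. They have the same mark, and we can choose $g_1,g_2$ giving the same pair $(\sA,\sB)$. Then $y=g_2g_1^{-1}$ is an isomorphism of the two bundles $\cE'$. It intertwines the Lax matrices, all the projectors and the maps $\vartheta$. Since it intertwines the projectors $e_*$, it is an automorphism of $\cE$.

For $p=0,\infty$ the matrix $(\psi_p^{(2)})^{-1}y|_p\,\psi_p^{(1)}$ commutes with all $1_i$. So $y\in\fb$, and this matrix equals $[y]_p$. Compatibility with $\vartheta$ now reads $[y]_\infty=[y]_0$. By Lemma \ref{rigid}, $y$ is scalar, and the two points coincide.

\paragraph{Step 3: $U$ contains a matrix of rank one.} We first show that the spectrum of $A$, together with $\nu$ for (nr), takes a Zariski dense set of values on matrices of rank one. The diagonal of $A$ and $\nu$ can be prescribed by choosing the diagonal of $S$. Take $S$ of rank one with such a diagonal.

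The map $d\mapsto d-d\circ C$ sends $\mathbb Q^N$ onto the vectors with zero sum. So there are integers $d_a$ such that $d_a-d_{C(a)}$ strictly decreases for $a=1,\dots,N$. Put $\beta(d)=d_a-d_{a+m}$. Then $\beta(d)>(\tau\beta)(d)$ for all $\beta\in P_1$. With $D=\diag(t^{d_a})$, consider $D^{-1}A(DSD^{-1})D$. Each term of (\ref{entries}) with $n\ge1$ acquires a positive power of $t$. As $t\to0$ this matrix becomes upper triangular with the prescribed diagonal, which proves the claim.

Now take $S$ of rank one with generic eigenvalues $\alpha_i$ of $A$ and generic $\nu$. The characteristic polynomials $p_0$ of $[L]_0$ and $p_\infty$ of $[L]_\infty$ are coprime. Since the residue has rank one, $\det(\lambda-L)$ has at most a simple pole, and so
\begin{equation}\label{curve}
(w-1)\det(\lambda-L)=w\,p_\infty(\lambda)-p_0(\lambda)\,.
\end{equation}
For (nr) take the mark $\sigma=\nu$. For (rel) the only zero of $\det L$ is $\zeta=q^{-N}$, and we take $x_0=q^{-1}$. This is a mark by our assumption on $q$. By (\ref{curve}), $0$ is a simple eigenvalue of $L(\zeta)$ when $\sum_i\alpha_i^{-1}\ne0$. So (i) holds.

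Let $\cE''\subset\cE'$ be the subsheaf of colength one on which $L$ has no pole. The pencil $\lambda-L:\cE''\to\cE'$ has a cokernel on $\mP^1\times\mP^1$, whose direct image on the $w$-line is $\cE'$. The determinant of the pencil is (\ref{curve}). It defines the smooth rational curve $w=p_0(\lambda)/p_\infty(\lambda)$, so the cokernel is a line bundle on this curve. The bundle $\cE'(-1)$ has Euler characteristic zero, and a line bundle on $\mP^1$ with Euler characteristic zero has no sections. Hence $H^0(\cE'(-1))=0$, and $\cE'$ is trivial. So (ii) holds.

In an eigenbasis of $\sA$, the rank one matrix $N\sS\sB$ has the entries
\begin{equation}\label{cauchy}
{\rm(rel)}\quad\sB_{ij}(q\alpha_j-\alpha_i)=b_ib'_j\,,\qquad\quad{\rm(nr)}\quad\sB_{ij}(\alpha_j-\alpha_i+\nu)=b_ib'_j\,.
\end{equation}
The factors in brackets are non-zero and $\sB$ is invertible. So all $b_i$, $b'_j$ and $\sB_{ij}$ are non-zero. The numbers $c_{ij}$ are non-zero by genericity and because $q^{N-1}\ne1$. So (iii) holds.

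\paragraph{Step 4: conclusion.} The map $\Phi$ is an injective morphism of smooth irreducible varieties of dimension $N^2$. By Zariski's main theorem it is an open embedding. It preserves the Hamiltonian by (\ref{ham}). The image of $U$ in $\Mat$ is open and contains a matrix of rank one, so it contains matrices of every positive rank. Theorem \ref{main} is proved. \epf

\begin{cor}\label{rankone}
For every associative Belavin--Drinfeld structure, the top with $S$ of rank one admits a rational Poisson map of degree $N!/(n_1!\cdots n_s!)$ to the $N$-particle Ruijsenaars--Schneider or Calogero--Moser--Sutherland model. The map is a gauge transformation of the Lax matrices. It is birational if and only if $\Gamma_1$ has $N-1$ arrows.
\end{cor}
\pf Restrict $\Phi$ to the matrices of rank one with the mark $x_0=q^{-1}$ or $\sigma=\nu$. The corresponding locus in $\widetilde\cX$ is parametrized by (\ref{cauchy}) and is irreducible. So $\Phi$ identifies the two loci birationally. It remains to compose with $\cX_\bn\to\cX$. \epf

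If $\Gamma_1$ has $N-1$ arrows, then $C(a)=a+d$ with $\gcd(d,N)=1$. These are the generalized Cremmer--Gervais structures. The non-standard $R$-matrix treated in \cite{KrZ} is the case $d=-1$, $k=1$.

\section{Classification of the tops}\label{sect5}

By (\ref{gold}) the equations of motion on $\widetilde\cX$ are
\[
\dot\sA=0\,,\qquad\dot\sB=\sB\,\diag(\Omega_1,\dots,\Omega_N)\,,
\]
where the $\Omega_j$ are the eigenvalues of $\Omega$. The diagonal torus $T\subset{\rm SL}_N$ acts on $\widetilde\cX$ by right multiplication of $\sB$. The functions $\chi_j=\sB_{jj}$, $j<N$, identify $\widetilde\cX$ with the product of $T$ and the slice $\chi_j=1$. So the function field of $\widetilde\cX$ is $\cI(\chi_1,\dots,\chi_{N-1})$, where $\cI$ is the field of $T$-invariants, and
\begin{equation}\label{flow}
\dot f=0\quad(f\in\cI)\,,\qquad\dot\chi_j=\Omega_j\chi_j\,.
\end{equation}
The elements $\Omega_1,\dots,\Omega_{N-1}$ of $\cI$ are linearly independent over $\mathbb Q$. The same description holds on the rank one locus.

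Call an algebraic function $\mu$ a \emph{frequency} if $\dot\mu=0$ and $\dot f=\mu f$ for some non-zero algebraic function $f$. This notion depends only on the function field and the vector field.

\begin{lemma}\label{freq}
The algebraic first integrals form the algebraic closure $\bar\cI$ of $\cI$. The frequencies are the rational linear combinations of the $\Omega_j$.
\end{lemma}
\pf Let $f=f_1/f_2$ be a non-zero first integral, with $f_1,f_2\in\bar\cI[\chi]$ coprime. Then $f_i$ divides $\dot f_i$, so $f_i$ is an eigenvector of the derivation (\ref{flow}). Distinct monomials have distinct eigenvalues. Hence $f_1$ and $f_2$ are multiples of the same monomial, and $f\in\bar\cI$. The coefficients of the minimal polynomial over $\bar\cI(\chi)$ of an algebraic first integral are first integrals. This proves the first claim.

Let $\dot f=\mu f$ with $\mu\in\bar\cI$. The norm of $f$ to $\bar\cI(\chi)$ satisfies the same equation with a positive integer multiple of $\mu$. Comparing leading monomials shows that this multiple is an integer combination of the $\Omega_j$. Conversely, products of rational powers of the $\chi_j$ realize all rational combinations. \epf

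\begin{theorem}\label{class}
Consider two trigonometric ${\rm GL}_N$ tops, either both relativistic with the same $\eta$ or both non-relativistic.

\noindent{\rm 1.} If their partitions coincide, then their marked phase spaces are birationally Poisson isomorphic, by a gauge transformation preserving the Hamiltonian.

\noindent{\rm 2.} If their partitions differ, then no birational map of the marked phase spaces takes one flow to the other.

\noindent The same holds for the tops with $S$ of rank one. Every partition of $N$ occurs.
\end{theorem}
\pf The first claim follows from Theorem \ref{main}, since both tops are birational to the same variety $\cX_\bn$.

The group $\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_s}$ acts faithfully on the $\Omega_j$. By Lemma \ref{freq}, adjoining all frequencies to the function field of $\cX_\bn$ therefore gives the function field of $\widetilde\cX$. So this group is the Galois group of an extension determined by the flow alone. Symmetric groups are directly indecomposable. By the Krull--Schmidt theorem the group determines the parts $n_i\ge2$, and $N$ determines the remaining parts. This proves the second claim. Both arguments apply unchanged in rank one.

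Finally, for $C(a)=a+1$ any proper subset $\Gamma_1$ is allowed, so every partition occurs. \epf

\begin{cor}\label{super}
Every trigonometric top has exactly $N^2-N+1$ independent rational first integrals on $\Mat$. They Poisson commute with the spectral invariants of $A$.
\end{cor}
\pf By Lemma \ref{freq} the field of first integrals on $\widetilde\cX$ is $\cI$, which has transcendence degree $N^2-N+1$. The function field of $\widetilde\cX$ is a finite extension of $\mC(S)$. The coefficients of the minimal polynomial over $\mC(S)$ of a first integral are first integrals, so the transcendence degree is the same on $\Mat$. By (\ref{gold}) the Hamiltonian flows of the spectral invariants of $\sA$ are tangent to the orbits of $T$, so they preserve $\cI$. \epf

A generic symplectic leaf has dimension $N(N-1)$. The trajectories lie on tori of dimension $N-1$, whereas a Liouville torus would have dimension $N(N-1)/2$.

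\section{Tops for simple Lie algebras}\label{sect6}

Let $\fg$ be a complex simple Lie algebra with adjoint group $G$, Cartan subalgebra $\ft$ and Weyl group $W$. We use the description of untwisted trigonometric $r$-matrices by Manin triples \cite{BD,AB}. Such an $r$-matrix is given by two pieces of data:
\begin{itemize}
\item a nilpotent isometry $\tau:\Gamma_1\to\Gamma_2$ of proper sets of affine simple roots;
\item a Lagrangian subspace $\fl\subset\ft\oplus\ft$ for the difference of the two invariant forms, which is transversal to the diagonal and contains the pairs of coroots $(\beta^\vee,(\tau\beta)^\vee)$, $\beta\in\Gamma_1$.
\end{itemize}
Let $O_0\subset\fg((w))$ be the standard parahoric subalgebra for $\Gamma_1$, and $O_\infty\subset\fg((w^{-1}))$ the opposite one for $\Gamma_2$. Define $K$ and $\cA$ as in Section \ref{resid}, with $\Sigma=\{0,\infty,1\}$ and $dz=dw/w$. Let $\Lambda$ consist of the elements which are regular at $1$, lie in $O_0$ and $O_\infty$, and whose pair of Levi components lies in the span of $\fl$ and the graph of $\tau$ on the derived Levi subalgebras. Then $\Lambda$ is a Lagrangian subalgebra and $K=\cA\oplus\Lambda$.

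The Lax matrix $L=\ell(S)$, $S\in\fg$, is the element of $\cA$ which has a simple pole with residue $S$ at $w=1$ and satisfies the conditions of $\Lambda$ at $0$ and $\infty$. The top is $\fg$ with the Lie--Poisson bracket and the Hamiltonian $\frac12([L]_0,[L]_0)$, where $[L]_0$ is the Levi component. The spin Sutherland model is $T^*G/G$, with $\sL=(w\Ad_\sB\sA-\sA)/(w-1)$ and the Hamiltonian $\frac12(\sA,\sA)$.

\begin{theorem}\label{lie}
The following conditions are equivalent.

\noindent{\rm 1.} The subspace $\fl$ is the graph of an element of $W$.

\noindent{\rm 2.} For all $S$ in some non-empty analytic open set, $\ell(S)$ is gauge equivalent to a spin Sutherland Lax matrix.

\noindent{\rm 3.} There is such a gauge transformation which is a local Poisson isomorphism of the top with the spin Sutherland model.

\noindent For $\fg={\rm sl}_N$ they hold if and only if the $r$-matrix is the traceless part of the classical limit of a solution {\rm(\ref{lax})} of the associative Yang--Baxter equation.
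\end{theorem}
\pf Clearly 3 implies 2. Assume 2. Every invariant polynomial of $\sL$ takes equal finite values at $w=0$ and $w=\infty$. For $\ell(S)$ this is a polynomial condition on $S$, so it holds for all $S$. For $(y_-,y_+)\in\fl$ we have $\ell(y_+-y_-)=(wy_+-y_-)/(w-1)$. Hence $y_+\in Wy_-$ on $\fl$. A linear subspace contained in a finite union of graphs is contained in one of them. This gives 1.

Assume that $\fl$ is the graph of $\theta\in W$, with a representative $\tilde\theta\in G$. Take a regular $y\in\ft$ and put $S_*=\theta y-y$. Then $\ell(S_*)$ takes values in $\ft$. For $S$ near $S_*$, conjugate the pair of Levi components of $\ell(S)$ into $\fl$ by a pair of elements matched by $\tau$. Then remove the remaining root components order by order, which is possible because $y$ is regular. We obtain elements $\psi_0,\psi_\infty$ of the parahoric groups such that $\Ad_{\psi_p}^{-1}\ell(S)$ takes values in $\ft$. They are holomorphic in $S$ and equal to $1$ at $S_*$. The element $\psi=(\psi_0,\psi_\infty,1)$ normalizes $\Lambda$, and $\xi=\dot\psi\psi^{-1}\in\Lambda$ along any curve.

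The $G$-bundle on $\mP^1$ with frames $\psi_0$ at $0$ and $\psi_\infty$ at $\infty$ is trivial for $S=S_*$, hence for nearby $S$. So there is $g\in G(\mC[w^{\pm1}])$, holomorphic in $S$, such that $\rho=g^{-1}\psi$ is regular at $0$ and $\infty$. Then $\Ad_g^{-1}\ell(S)=\sL$ for
\[
\sA=\big(\Ad_g^{-1}\ell(S)\big)(0)\,,\qquad\sB=\rho(\infty)\,\tilde\theta\,\rho(0)^{-1}\,.
\]

In the case (nr), the proofs of Proposition \ref{form} and Lemma \ref{crit} use only the commutator, the invariant form and the equality $K=\cA+\Lambda$. So they apply here, with all curves admissible. The space $\Lambda'=\Lambda'^\perp$ is now given by $X(\infty)=\Ad_\sB X(0)$, and $\cM,\cM'$ are obtained from $\Lambda,\Lambda'$ by allowing a simple pole at $1$.

Condition (b) of Lemma \ref{crit} follows by differentiating the formula for $\sB$. For (a), let $Y^d$ be the component of $Y$ in $\Ad_\psi\ft$ at $0$ and $\infty$, and let $Y^d=Y$ at $1$. The two boundary values of $\Ad_\psi^{-1}Y^d$ are related by $\theta$, so $Y^d\in\Lambda\cap\Lambda'$. Since ${\rm ad}\,L$ is invertible on the root components, $Y-Y^d=[L,\mu]$, where $\mu\in\Lambda'$ is zero at $1$. Thus $\mu\in\cM'^\perp$, and the map $S\mapsto(\sA,\sB)$ is Poisson.

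Suppose that $(\dot\sA,\dot\sB)$ is tangent to a $G$-orbit. Changing $g$ by a factor independent of $w$, we may assume that it is zero. Then $\xi'=\xi-\dot g\in\Lambda'$ and $\dot L-[\xi,L]=-[\xi',L]$. At $0$ and $\infty$ the left side lies in $\Ad_\psi\ft$ and the right side in the root components. So both vanish there, $\xi'=(\xi')^d\in\Lambda$, and $\dot g\in\cA\cap\Lambda=0$. Hence $\dot L=0$. The stabilizer of $(y,\tilde\theta)$ is finite, because $\theta$ has no non-zero fixed vector. So the quotient has dimension $\dim\fg$ near this point, and our map is a local isomorphism at generic points. This gives 3.

For ${\rm sl}_N$, a permutation without non-zero fixed vectors in $\ft$ is an $N$-cycle $C$. The condition $(\beta^\vee,(\tau\beta)^\vee)\in\fl$ says that $C\times C$ maps $\Gamma_1$ to $\Gamma_2$ and induces $\tau$. This is an associative Belavin--Drinfeld structure. By Proposition \ref{bc} with $\nu=0$, the Lax matrix of that structure has exactly these boundary conditions. \epf

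Condition 1 can be met for every $\fg$, for example with $\Gamma_1=\emptyset$ and $\theta$ a Coxeter element. So the spin Sutherland model of every simple Lie algebra is locally an Euler--Arnold top.

\end{document}
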